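\documentclass[12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\sr}{\mathsf{r}}
\newcommand{\Pol}{\mathsf{Pol}}
\newcommand{\NH}{\mathrm{NH}}
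\newcommand{\Tint}{T_{\mathrm{int}}}
\newcommand{\wtmod}{\textup{-wtmod}}
\newcommand{\modnil}{\textup{-mod}_{\mathrm{nil}}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\sgn}{sgn}

\title[Weight modules over truncated shifted iYangians]{Weight modules over truncated shifted iYangians: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Shen, Song and Xiong identified integral weight modules over a truncated shifted iYangian with nilpotent modules over an interval orientifold KLRW algebra. We give a short, self-contained proof, in which both sides are compared with one category of operators on a polynomial ring. For the iYangian, the comparison is a translation of variables. For the diagram algebra, we unfold the diagrams along the mirror and show that minimal galleries can be built from unit steps. The argument uses neither KLR iYangians nor completions, and it also applies to modules with no finiteness condition.
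\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background}
KLRW algebras \cite{Web17} are obtained from the KLR algebras of \cite{KL09,Rou} by adding red strands to the diagrams. Kamnitzer--Tingley--Webster--Weekes--Yacobi \cite{KTWWY19} proved that they govern weight modules over truncated shifted Yangians. For general quantized Coulomb branches, Webster \cite{Web16} described weight modules by chambers of a hyperplane arrangement and wall-crossing operators. Both results fit into the theory of Drozd--Futorny--Ovsienko \cite{DFO94}, which regards a weight module as a representation of a category whose objects are the weights; see also \cite{Web19}.

For a quiver with involution, the relevant algebras are the truncated shifted iYangians \cite{LWW,SSX25}, and the diagrams acquire a mirror as in \cite{VV11,Prz23}. Shen--Song--Xiong \cite{SSX26} introduced orientifold KLRW (oKLRW) algebras and established the counterpart of the equivalence of \cite{KTWWY19}. Their theorem is not an immediate case of \cite{Web16}, because the equality of the truncated shifted iYangian with the Coulomb branch algebra is left open in \cite{SSX25} and \cite[Rem.~3.11]{SSX26}.

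The proof in \cite{SSX26} first embeds the iYangian in an auxiliary algebra of diagrams with two mirrors, the KLR iYangian. It then defines two functors by case-by-case formulas on generators, compares these formulas in completed polynomial representations, and checks that the functors are inverse to each other. The purpose of this paper is to prove the same theorem without these constructions.

\subsection{Main results}\label{sec:main}
We work over $\CC$ at $\hbar=1$, with the hypotheses of \cite[Sect.~4]{SSX26}. Thus $Q$ is a simply laced quiver with vertex set $Q_0=Q_0^+\sqcup Q_0^-$, all of whose arrows go from $Q_0^+$ to $Q_0^-$. An involution $\tau$ exchanges $Q_0^+$ and $Q_0^-$, and $i\to j$ if and only if $\tau j\to\tau i$. For each $i\in Q_0^+$ we fix an integer $v_i\geq0$ and finite multisets
\[
\bR_i\subset\tfrac14+\ZZ,\qquad \bR_{\tau i}\subset\tfrac34+\ZZ .
\]
These data correspond to the weights $\lambda=\sum_{j\in Q_0}|\bR_j|\varpi_j$ and $\mu=\lambda+\tau\lambda-\sum_i v_i(\alpha_i+\alpha_{\tau i})$. They determine the flag truncated shifted iYangian $F={}^\tau FY^\lambda_\mu(\bR)$ and the interval oKLRW algebra $\Tint$, whose definitions are recalled in Sections~\ref{sec:flag} and~\ref{sec:interval}.

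Let $F\wtmod$ consist of the finitely generated $F$-modules which are direct sums of finite-dimensional generalized weight spaces with integral weights. Let $\Tint\modnil$ consist of the finitely generated $\Tint$-modules on which every dot is nilpotent.

\begin{theorem}[Theorem~\ref{thm:main}; {\cite[Thm.~4.11]{SSX26}}]
There is an equivalence of categories
\[
F\wtmod\ \cong\ \Tint\modnil .
\]
\end{theorem}

We define a category $\cB$ whose objects are the integral weights. Its morphisms are operators on a polynomial ring, generated by polynomials, permutations, divided differences, and one product of linear forms for each unit step between weights. The proof then has two halves.

Proposition~\ref{prop:weight} identifies weight modules over $F$ with nilpotent modules over $\cB$. When the variables are centered at a weight, the generators of $F$ become those of $\cB$ up to invertible factors. No relations have to be checked, since the comparison is an equality of subspaces of a skew group ring.

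Proposition~\ref{prop:interval} identifies the morphism spaces of $\cB$ with those of $\Tint$. We place the strands labeled by $Q_0^-$ behind the mirror, so that a diagram becomes a gallery in a hyperplane arrangement and a weight becomes the position of the strands. The main point is Lemma~\ref{lem:steps}, a greedy rule which produces a minimal gallery out of unit steps.

The comparison of polynomial representations goes back to \cite{BK09,Rou,KTWWY19}, the use of chambers follows \cite{Web16}, and the subspaces $F\cap D_{\bb\ba}$ in Section~\ref{sec:weight} appear in \cite[Sect.~2]{Web19}. From \cite{SSX26} we borrow the parity convention in the polynomial representation and the interpolation argument in Lemma~\ref{lem:gen}. All of this is proved again below. We quote only three classical facts: Dedekind's independence of characters, Tits' word property for Coxeter groups, and the description of the nilHecke algebra as a matrix algebra.

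\subsection{Further directions}
Lemma~\ref{lem:steps} says that unit steps suffice at integral weights. It would be interesting to know whether a version for arbitrary weights identifies the truncated shifted iYangian with the Coulomb branch algebra, as Weekes \cite{We19} did in the untwisted case. We do not address this question here.

\section{Orientifold KLRW algebras}
In this section, we recall the oKLRW algebra, express its diagrams as galleries, and show that it acts faithfully on polynomials.

\subsection{Notation}
Put $m=\sum_i v_i$, and fix a sequence $i_1,\dots,i_m$ in which each $i\in Q_0^+$ occurs $v_i$ times. We write $k\sim l$ if $k\neq l$ and $i_k\to\tau i_l$. This relation is symmetric. Let $\Sigma$ be the group of permutations $w$ with $i_{w(k)}=i_k$ for all $k$. It acts on $\RR^m$, on $P=\CC[x_1,\dots,x_m]$, and on the fraction field $K$ of $P$. For $k\ne l$ with $i_k=i_l$, let $s_{kl}\in\Sigma$ be the transposition and put $\partial_{kl}=(x_k-x_l)^{-1}(1-s_{kl})$.

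Let $z_j(c)$ be the multiplicity of $c$ in $\bR_j$. The red strands in \cite[Sect.~4.2]{SSX26} are labeled by the weights $\lambda^{(r)}=\sum_j\lambda^{(r)}_j\varpi_j$ given, for $i\in Q_0^+$ and $n\geq0$, by
\begin{equation}\label{eq:red}
\begin{aligned}
\lambda^{(2n)}_i&=z_{\tau i}(\tfrac34-n),&\qquad \lambda^{(2n+1)}_i&=z_i(\tfrac54+n),\\
\lambda^{(2n)}_{\tau i}&=z_i(\tfrac14-n),& \lambda^{(2n+1)}_{\tau i}&=(1-\delta_{n,0})\,z_{\tau i}(\tfrac34+n).
\end{aligned}
\end{equation}

\subsection{oKLRW algebras}
A \emph{word} is an infinite sequence $\bj=(j_1,j_2,\dots)$ made of red letters $\sr_0,\sr_1,\dots$, each occurring once and in this order, and $m$ black letters from $Q_0$, of which $v_i$ lie in $\{i,\tau i\}$. An index $p\geq1$ is \emph{admissible} for $\bj$ if $j_p$ and $j_{p+1}$ are not both red; then $s_p\bj$ is obtained by exchanging them. The index $0$ is admissible if $j_1$ is black; then $s_0\bj$ is obtained by replacing $j_1$ with $\tau j_1$. For distinct letters $g,h$, not both red, put
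\[
X_{gh}(y,y')=\begin{cases}
y-y'&\text{if $g,h$ are black and $h\to g$},\\
(y')^{\lambda^{(r)}_h}&\text{if $g=\sr_r$ with $r$ even},\\
y^{\lambda^{(r)}_g}&\text{if $h=\sr_r$ with $r$ odd},\\
1&\text{otherwise}.
\end{cases}
\]
Put $f_{gh}(y,y')=X_{gh}(y,y')X_{hg}(y',y)$ and $f_{gg}=0$. In particular $f_{j,\sr_r}(y,y')=y^{\lambda_j^{(r)}}$ for all $r$.

\begin{definition}
The \emph{oKLRW algebra} $T$ is the locally unital algebra with orthogonal idempotents $e(\bj)$ indexed by words, generated by dots $y_p\colon\bj\to\bj$ for $p\geq1$ and by $\sigma_p\colon\bj\to s_p\bj$ for admissible $p$, with the following relations. The dots commute, and $y_pe(\bj)=0$ if $j_p$ is red. The generator $\sigma_p$ commutes with $y_q$ for $q\neq p,p+1$, and with $\sigma_q$ for $|p-q|>1$. Finally, for $p\geq1$ the following hold on $e(\bj)$ whenever they are defined:
\begin{gather}
y_p\sigma_p-\sigma_py_{p+1}=\sigma_py_p-y_{p+1}\sigma_p=\delta_{j_p,j_{p+1}},\qquad
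\sigma_p^2=f_{j_pj_{p+1}}(y_p,y_{p+1}),\\
\label{eq:braidA}
\sigma_p\sigma_{p+1}\sigma_p-\sigma_{p+1}\sigma_p\sigma_{p+1}
=\delta_{j_p,j_{p+2}}\frac{f_{j_pj_{p+1}}(y_p,y_{p+1})-f_{j_pj_{p+1}}(y_{p+2},y_{p+1})}{y_p-y_{p+2}},\\
\sigma_0y_1=-y_1\sigma_0,\qquad\sigma_0^2=1,\\
\label{eq:braidB}
\sigma_0\sigma_1\sigma_0\sigma_1=\sigma_1\sigma_0\sigma_1\sigma_0 .
\end{gather}
\end{definition}

In diagrams, $\sigma_0$ is the reflection at the mirror and the other $\sigma_p$ are crossings. These are the relations of \cite[Def.~2.5 and~2.7]{SSX26} with framing weight $\mathbf 0$, the red and black relations being written together. Thus $T$ is the summand of the direct limit algebra of \cite[Sect.~4.2]{SSX26} with $v_i$ black strands labeled by $i$ or $\tau i$.

\subsection{Unfolding}
Put $\rho_0=\frac18$ and $\rho_r=\frac r2$ for $r\geq1$. The \emph{walls} in $\RR^m$ are the hyperplanes
\[
\xi_k=0,\qquad \xi_k=\pm\rho_r,\qquad \xi_k=\pm\xi_l\quad(k\neq l),
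\]
and the \emph{chambers} are the components of their complement. Given a point $\xi$ of a chamber $C$, place $\sr_r$ at $\rho_r$, and place the $k$-th black strand at $|\xi_k|$, with label $i_k$ if $\xi_k>0$ and $\tau i_k$ if $\xi_k<0$. Reading from left to right gives a word $\bj(C)$, and we put $e(C)=e(\bj(C))$. The chambers with a given word form one free $\Sigma$-orbit.

The chambers adjacent to $C$ are indexed by the admissible $p$. The chamber $s_pC$ is obtained by exchanging the strands in positions $p$ and $p+1$ or, for $p=0$, by changing the sign of the coordinate in position $1$. Its word is $s_p\bj(C)$. Hence a monomial $\sigma_\gamma=\sigma_{p_\ell}\cdots\sigma_{p_1}e(C)$ is the same thing as a \emph{gallery} $\gamma$ starting at $C$, that is, a sequence of successively adjacent chambers. The minimal length of a gallery from $C$ to $C'$ is the number $d(C,C')$ of walls separating them.

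\subsection{Polynomial representation}
Let $\Pol(\bj)=\CC[Y_p\mid j_p\text{ is black}]$, and put $Y_p=0$ if $j_p$ is red. For admissible $p$, let $s_p\colon\Pol(\bj)\to\Pol(s_p\bj)$ be the ring isomorphism which exchanges $Y_p$ and $Y_{p+1}$ if $p\geq1$, and negates $Y_1$ if $p=0$. As in \cite[Def.~4.5]{SSX26}, let the generators act on $\Pol(\bj)$ by
\begin{equation}\label{eq:pol}
y_p\mapsto Y_p,\qquad\sigma_0\mapsto s_0,\qquad
\sigma_p\mapsto\begin{cases}
s_p\circ X_{j_pj_{p+1}}(Y_p,Y_{p+1})&\text{if }j_p\neq j_{p+1},\\
(Y_p-Y_{p+1})^{-1}(1-s_p)&\text{if }j_p=j_{p+1}.
\end{cases}
\end{equation}
A chamber $C$ gives an isomorphism $\iota_C\colon P\to\Pol(\bj(C))$ sending $x_k$ to $\sgn(\xi_k)Y_p$, where $p$ is the position of the $k$-th black strand. We have
\begin{equation}\label{eq:iota}
s_p\,\iota_C=\iota_{s_pC},\qquad \iota_{wC}\,w=\iota_C\quad(w\in\Sigma).
\end{equation}

\begin{lemma}\label{lem:walls}
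The formulas \eqref{eq:pol} define an action of $T$ on $\bigoplus_\bj\Pol(\bj)$. For $C'=s_pC$, the operator $\iota_{C'}^{-1}\sigma_p\iota_C$ on $P$ is
\begin{enumerate}
\item $\partial_{kl}$, if $i_k=i_l$ and $\xi_k-\xi_l$ passes from negative to positive;
\item $-(x_k+x_l)$, if $k\sim l$ and $\xi_k+\xi_l$ passes from positive to negative;
\item $(\sgn(\xi_k)x_k)^{\lambda^{(r)}_j}$, if the $k$-th strand has label $j$ and $|\xi_k|$ passes $\rho_r$, decreasing for even $r$ or increasing for odd $r$;
\item the identity in all other cases.
\end{enumerate}
\end{lemma}

\begin{proof}
Cases (2)--(4) restate the definition of $X_{gh}$ by means of \eqref{eq:iota}. In case (1), the values of $\sigma_p$ are $s_p$-invariant, so we may replace $\iota_{C'}^{-1}$ by $\iota_C^{-1}$. The map $\iota_C$ sends $(x_k,x_l)$ to $(Y_p,Y_{p+1})$ or to $(-Y_{p+1},-Y_p)$, and both give $\partial_{kl}$.

All relations except \eqref{eq:braidA} and \eqref{eq:braidB} are immediate. The two sides of \eqref{eq:braidB} are galleries with the same ends, which cross the walls $\xi_k=0$, $\xi_l=0$ and $\xi_k=\pm\xi_l$ once each. The four operators commute, since $x_k+x_l$ commutes with $\partial_{kl}$.

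For \eqref{eq:braidA}, we take $p=1$ to simplify notation. If the three letters are distinct, both products are $s_1s_2s_1$ composed with the same three factors $X$. If they are all equal, we have the braid relation for divided differences. If they are $(g,g,h)$ or $(h,g,g)$, the product of the two factors $X$ is symmetric in the variables of the $g$-strands, so it commutes with the divided difference. If they are $(g,h,g)$, let $\partial$ be the divided difference in $Y_1,Y_3$. The left side is then
\[
X_{hg}(Y_2,Y_1)\,\partial\,X_{gh}(Y_1,Y_2)-X_{gh}(Y_3,Y_2)\,\partial\,X_{hg}(Y_2,Y_3).
\]
The terms which exchange $Y_1$ and $Y_3$ cancel, and the remaining terms give the right side.
\end{proof}

\subsection{Basis}
The next statement is proved by the usual argument for KLR-type algebras; cf.\ \cite{KL09,Rou,Web17} and \cite[Sect.~2.6]{SSX26}. We will use the freedom to choose the galleries.

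\begin{prop}\label{prop:basis}
Fix a chamber $C$ and a word $\bj$. For each of the $|\Sigma|$ chambers $C'$ with word $\bj$, choose any minimal gallery $\gamma(C')$ from $C$ to $C'$. Then the $\sigma_{\gamma(C')}$ form a basis of $e(\bj)Te(C)$ as a right module over the polynomial ring in the dots, and $e(\bj)Te(C)$ acts faithfully in \eqref{eq:pol}.
\end{prop}

\begin{proof}
Consider a monomial with $\ell$ factors $\sigma_p$. Modulo monomials with fewer such factors, the relations allow us to move its dots to the right, up to sign, and to apply braid moves of type B. In the same sense, it vanishes if it contains $\sigma_p\sigma_p$. A braid move turns a gallery into a gallery with the same ends.

A gallery from $C$ to $C'$ spells an expression for the signed permutation of positions determined by $C$ and $C'$. By Tits' word property \cite[Thm.~3.3.1]{BB05}, braid moves turn any nonreduced expression into one containing $s_ps_p$, and they connect any two reduced expressions of the same element. Hence $\gamma(C')$ is reduced and, modulo shorter monomials, every gallery from $C$ to $C'$ gives either $0$ or $\sigma_{\gamma(C')}$. Induction on $\ell$ proves spanning.

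Now expand the operator $\sigma_{\gamma(C')}$ using \eqref{eq:pol}. Taking $s_p$ from every factor gives the isomorphism $\iota_{C'}\iota_C^{-1}$ times a nonzero rational function. Every other term omits a crossing of equal letters, so it is a rational function times $\iota_{C''}\iota_C^{-1}$, where $\bj(C'')=\bj$ and $d(C,C'')<d(C,C')$. The isomorphisms attached to different chambers are distinct, hence linearly independent by Dedekind's lemma. Therefore $\sum\sigma_{\gamma(C')}f_{C'}$ acts by a nonzero operator unless all the polynomials $f_{C'}$ vanish, as one sees from a nonzero term with $d(C,C')$ maximal.
\end{proof}

\section{Truncated shifted iYangians}
In this section, we recall the iYangian algebras as algebras of difference operators and replace their generators by operators with a single term.

\subsection{iGKLO operators}
For $\ba\in\RR^m$, let $t_\ba$ be the translation by $\ba$, which acts on $K$ by $(t_\ba f)(x)=f(x-\ba)$. Let $\epsilon_1,\dots,\epsilon_m$ be the standard basis of $\ZZ^m$, and put
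\[
\widehat\Sigma=\Sigma\ltimes\ZZ^m,\qquad D=K\rtimes\widehat\Sigma .
\]
By Dedekind's lemma, an element of $D$ is determined by the map $P\to K$ which it induces. Define
\begin{equation}\label{eq:u}
u_k^+=\prod_{c\in\bR_{i_k}}(x_k-c)\cdot t_{\epsilon_k},\qquad
u_k^-=\prod_{c\in\bR_{\tau i_k}}(-x_k-c)\prod_{l\sim k}\bigl(x_k+x_l+\tfrac12\bigr)\cdot t_{-\epsilon_k}.
\end{equation}
These operators preserve $P$ and satisfy $wu_k^\pm w^{-1}=u^\pm_{w(k)}$ for $w\in\Sigma$. For $i\in Q_0^+$ and $r\geq0$, put
\[
b^\pm_{i,r}=\sum_{k:\,i_k=i}x_k^r\,\Delta_k^{-1}u_k^\pm,\qquad\text{where}\quad
\Delta_k=\prod_{l\neq k,\ i_l=i_k}(x_k-x_l).
\]

Let $\NH$ be the nilHecke algebra, generated by $P$ and the $\partial_{kl}$. It is classical that $P$ is free of rank $|\Sigma|$ over $P^\Sigma$ and that $\NH=\End_{P^\Sigma}(P)$; see \cite[Sect.~2.2]{KL09}. In particular, $\NH$ contains $\Sigma$ and the symmetrizer $e_\Sigma=|\Sigma|^{-1}\sum_w w$. The coordinate functions of a basis of $P$ over $P^\Sigma$ lie in $e_\Sigma\NH$, so
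\begin{equation}\label{eq:full}
1\in Pe_\Sigma\NH .
\end{equation}
Moreover $e_\Sigma\Delta_k^{-1}\in\NH$. Indeed, let $\Delta$ be the Vandermonde polynomial of $\Sigma$. For $f\in P$, the product $\Delta\, e_\Sigma(f/\Delta_k)$ is an antisymmetric polynomial, so it is divisible by $\Delta$. Averaging over $\Sigma$ gives
\begin{equation}\label{eq:average}
b_{i,r}^\pm e_\Sigma=v_i\,(e_\Sigma\Delta_k^{-1})\,x_k^ru_k^\pm e_\Sigma\qquad(i_k=i),
\end{equation}
which shows that $b^\pm_{i,r}$ preserves $P^\Sigma$.

\subsection{Flag truncated shifted iYangian}\label{sec:flag}
The \emph{truncated shifted iYangian} $Y={}^\tau Y^\lambda_\mu(\bR)$ is the subalgebra of $\End(P^\Sigma)$ generated by $P^\Sigma$ and the $b^\pm_{i,r}$. Its \emph{flag version} $F$ is the subalgebra of $\End(P)$ generated by $\NH$ and the $b^\pm_{i,r}e_\Sigma$. We regard $F$ as a subalgebra of $D$.

To match this with \cite[Prop.~3.4 and Sect.~3.5]{SSX26}, note that the operators $b_{i,r}$ and $b_{\tau i,r}$ there are, up to sign, our $b^-_{i,r}$ and $b^+_{i,r}$ with $x_k^r$ replaced by $(x_k+\frac12)^r$ and $(x_k-\frac12)^r$. They have the same linear span. The Cartan generators act by elements of $P^\Sigma$, which is the Gelfand--Tsetlin subalgebra of \cite[Sect.~4.1]{SSX26}.

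\begin{lemma}[cf.\ {\cite[Thm.~3.13]{SSX26}}]\label{lem:gen}
The algebra $F$ is generated by $\NH$ and the $u_k^\pm$.
\end{lemma}

\begin{proof}
By \eqref{eq:average}, it suffices to show that $u_k^\pm\in F$. Let $i=i_k$ and expand $\prod_{l\neq k,\,i_l=i}(y-x_l)=\sum_rf_ry^r$ with $f_r\in P$. Then $\sum_rf_rb^\pm_{i,r}=u_k^\pm$, so $u_k^\pm e_\Sigma\in F$. Since $u_k^\pm P=Pu_k^\pm$, it follows from \eqref{eq:full} that $u_k^\pm\in Pu_k^\pm e_\Sigma\NH\subset F$.
\end{proof}

\section{Weight modules and interval oKLRW algebras}
In this section, we define the category $\cB$, compare it first with $F$ and then with $\Tint$, and deduce the main theorem.

\subsection{The category $\cB$}
Let $\Lambda=(\frac14+\ZZ)^m$ be the set of \emph{integral weights}. By a \emph{category on $\Lambda$} we mean a family of subspaces $\cC(\ba,\bb)\subset K\rtimes\Sigma$, for $\ba,\bb\in\Lambda$, such that
\[
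P\subset\cC(\ba,\ba),\qquad\cC(\bb,\bc)\,\cC(\ba,\bb)\subset\cC(\ba,\bc).
\]
A $\cC$-module is a linear functor $N$ from $\cC$ to vector spaces. It is \emph{locally nilpotent} if every $x_k$ acts locally nilpotently on every $N(\ba)$. For $\ba\in\Lambda$, put
\[
\varphi_k^+(\ba)=x_k^{\,z_{i_k}(a_k+1)},\qquad
\varphi_k^-(\ba)=x_k^{\,z_{\tau i_k}(1-a_k)}\prod_{l\sim k,\ a_k+a_l=1/2}(x_k+x_l).
\]

\begin{definition}
Let $\cB$ be the smallest category on $\Lambda$ which contains
\begin{itemize}
\item $w\colon\ba\to w\ba$, for $w\in\Sigma$;
\item $\partial_{kl}\colon\ba\to\ba$, whenever $k\ne l$, $i_k=i_l$ and $a_k=a_l$;
\item $\varphi_k^\pm(\ba)\colon\ba\to\ba\pm\epsilon_k$.
\end{itemize}
\end{definition}

Call a polynomial a \emph{unit} if its constant term is nonzero, and let $S$ be the set of $\Sigma$-invariant units. The set $S$ is central in $K\rtimes\Sigma$, so $S^{-1}\cC$ is a category on $\Lambda$ whenever $\cC$ is. Every unit $f$ is invertible in it, since $f$ divides $\prod_w wf\in S$. As $S$ acts invertibly on locally nilpotent modules, $\cC$ and $S^{-1}\cC$ have the same locally nilpotent modules.

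\subsection{Weight modules}\label{sec:weight}
For an $F$-module $M$, let $W_\ba(M)$ be the space of vectors killed by a power of each $x_k-a_k$. We call $M$ \emph{integral} if $M=\bigoplus_{\ba\in\Lambda}W_\ba(M)$, with no finiteness assumption.

\begin{prop}\label{prop:weight}
There is an equivalence $M\mapsto N$ from integral $F$-modules to locally nilpotent $\cB$-modules, with $N(\ba)=W_\ba(M)$.
\end{prop}

\begin{proof}
Let $D_{\bb\ba}=t_\bb(K\rtimes\Sigma)t_\ba^{-1}$. This is the $K$-span of the elements of $\widehat\Sigma$ which take $\ba$ to $\bb$. For each $\ba\in\Lambda$ we have $D=\bigoplus_{\bb\in\Lambda} D_{\bb\ba}$, so every $u\in D$ is uniquely a finite sum
\[
u=\sum_\bb t_\bb\,u_{\bb\ba}\,t_\ba^{-1},\qquad u_{\bb\ba}\in K\rtimes\Sigma .
\]
The \emph{entries} $u_{\bb\ba}$ multiply as matrices:
\begin{equation}\label{eq:matrix}
(uu')_{\bc\ba}=\sum_\bb u_{\bc\bb}\,u'_{\bb\ba}.
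\end{equation}
The spaces $\cF(\ba,\bb)=t_\bb^{-1}(F\cap D_{\bb\ba})t_\ba$ form a category on $\Lambda$. We claim that
\begin{equation}\label{eq:claim}
S^{-1}\cF=S^{-1}\cB,\quad\text{and this category contains $u_{\bb\ba}\colon\ba\to\bb$ for all $u\in F$.}
\end{equation}

Fix $\ba$. Each of the following elements of $F$ lies in a single $D_{\bb\ba}$, with the indicated entry:
\begin{equation}\label{eq:entries}
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cccc}
u&f\in P&w\in\Sigma&\partial_{kl}\ \ (a_k=a_l)&u_k^\pm\\\hline
\bb&\ba&w\ba&\ba&\ba\pm\epsilon_k\\
u_{\bb\ba}&f(x+\ba)&w&\partial_{kl}&(\text{unit})\cdot\varphi_k^\pm(\ba)
\end{array}
\end{equation}
For the last column, substitute $x+\bb$ for $x$ in the coefficients in \eqref{eq:u}. This gives
\begin{equation}\label{eq:units}
\prod_{c\in\bR_{i_k}}(x_k+a_k+1-c),\qquad
\prod_{c\in\bR_{\tau i_k}}(1-a_k-c-x_k)\prod_{l\sim k}\bigl(x_k+x_l+a_k+a_l-\tfrac12\bigr),
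\end{equation}
and the factors without constant term multiply to $\varphi_k^+(\ba)$ and $\pm\varphi_k^-(\ba)$, respectively. The table shows that $\cB\subset S^{-1}\cF$.

By Lemma~\ref{lem:gen}, the only generators of $F$ missing from the table are the $\partial_{kl}$ with $a_k\neq a_l$. Such an element has two nonzero entries, $1\colon\ba\to\ba$ and $s_{kl}\colon\ba\to s_{kl}\ba$, each divided by a unit. Thus all entries of the generators lie in $S^{-1}\cB$. By \eqref{eq:matrix}, so do all entries of all elements of $F$. In particular $\cF\subset S^{-1}\cB$, which proves \eqref{eq:claim}. Hence $\cB$ and $\cF$ have the same locally nilpotent modules.

Let $N$ be such a module. By \eqref{eq:matrix} and \eqref{eq:claim}, the matrices $(u_{\bb\ba})$ define an action of $F$ on $\bigoplus_\ba N(\ba)$. The first column of \eqref{eq:entries} shows that its $\ba$-weight space is $N(\ba)$.

Conversely, let $M$ be an integral $F$-module, and put $\omega_\ba=\sum_k(x_k-a_k)^2$. Since $\widehat\Sigma$ acts by isometries, $u\,\omega_\ba=\omega_\bb\,u$ for $u\in D_{\bb\ba}$. Now $\omega_\ba$ is locally nilpotent on $W_\ba(M)$, while $\omega_\bb$ is invertible on $W_\bc(M)$ for $\bc\neq\bb$, because the weights are real. So $F\cap D_{\bb\ba}$ maps $W_\ba(M)$ into $W_\bb(M)$. This makes $\ba\mapsto W_\ba(M)$ a locally nilpotent $\cF$-module.

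Both constructions are functorial, and neither changes the action of $F\cap D_{\bb\ba}$ on the $\ba$-th summand. Starting from $N$, we therefore recover $N$. Starting from $M$, we recover the action on $W_\ba(M)$ of every element in \eqref{eq:entries}. If $a_k\neq a_l$, then $x_k-x_l$ is invertible on $W_\ba(M)$, and the identity $\partial_{kl}\circ(x_k-x_l)=1+s_{kl}$ shows that we also recover the action of $\partial_{kl}$ there. Hence we recover $M$.
\end{proof}

\subsection{Interval oKLRW algebras}\label{sec:interval}
Fix total orders on $Q_0^+$ and $Q_0^-$ which are reversed by $\tau$. Let $\Omega$ be the set of words which begin with $\sr_0$ and in which the letters between $\sr_{r-1}$ and $\sr_r$ form a weakly increasing sequence, in $Q_0^+$ for odd $r$ and in $Q_0^-$ for even $r$. The \emph{interval oKLRW algebra} is
\[
\Tint=\bigoplus_{\nu,\nu'\in\Omega}e(\nu')Te(\nu).
\]

After unfolding, the black strands of such a word lie in the intervals $(\rho_{r-1},\rho_r)$ with $r$ odd and $(-\rho_r,-\rho_{r-1})$ with $r\ge2$ even. We call these intervals \emph{sites}. Each site contains exactly one point $a\in\frac14+\ZZ$, and we denote it by $J_a$.
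\[
\begin{tikzpicture}[xscale=3]
\draw (-2.15,0)--(2.15,0);
\foreach \lo/\hi in {-2/-1.5,-1/-0.5,0.125/0.5,1/1.5}
  \draw[line width=2.5pt] (\lo,0)--(\hi,0);
\foreach \pos/\num in {0.125/0,0.5/1,1/2,1.5/3,2/4}{
  \draw[red] (\pos,-0.15)--(\pos,0.3) node[above]{$\scriptstyle\rho_{\num}$};
  \draw[red] (-\pos,-0.15)--(-\pos,0.3) node[above]{$\scriptstyle-\rho_{\num}$};}
\draw[dashed] (0,-0.4)--(0,0.3);
\node at (-1.75,-0.4) {$\scriptstyle J_{-7/4}$};
\node at (-0.75,-0.4) {$\scriptstyle J_{-3/4}$};
\node at (0.32,-0.4) {$\scriptstyle J_{1/4}$};
\node at (1.25,-0.4) {$\scriptstyle J_{5/4}$};
\end{tikzpicture}
\]
A chamber is \emph{integral of weight $\ba\in\Lambda$} if $\xi_k\in J_{a_k}$ on it for all $k$. It is determined by $\ba$ and the order of the coordinates inside each site. Since $|\xi_k-a_k|<\frac14$ and $a_k+a_l\in\frac12+\ZZ$, on such a chamber we have
\begin{equation}\label{eq:sign}
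\sgn(\xi_k+\xi_l)=\sgn(a_k+a_l).
\end{equation}

We use two kinds of galleries between integral chambers. A \emph{swap} exchanges two neighboring coordinates in one site. It crosses a single wall $\xi_k=\xi_l$. For the second kind, let $\eta=\pm1$ and suppose that $\eta\xi_k$ is the largest of the $\eta\xi_l$ with $a_l=a_k$. The \emph{jump} of $k$ in direction $\eta$ moves $\xi_k$ in that direction, with the other coordinates fixed, until it has just entered $J_{a_k+\eta}$. The gap between the two sites contains the reflected site $-J_{-a_k-\eta/2}$ and meets no other site or reflected site. So the jump crosses exactly the following walls, once each:
\begin{itemize}
\item[(a)] the walls $\xi_k=\text{const}$ between the two sites;
\item[(b)] the walls $\xi_k+\xi_l=0$ with $l\neq k$ and $a_k+a_l=-\eta/2$.
\end{itemize}

\begin{lemma}\label{lem:steps}
Any two integral chambers are joined by a minimal gallery which is a concatenation of swaps and jumps.
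\end{lemma}

\begin{proof}
Let $C\neq C'$ have weights $\ba$ and $\bb$. By induction on $d(C,C')$, it suffices to find a swap or a jump from $C$ which crosses only walls separating $C$ from $C'$. Suppose that no swap does. Then coordinates which share a site in $C$ have the same order in $C'$ as in $C$, and hence $\ba\neq\bb$.

Among the pairs $(k,\eta)$ with $\eta(b_k-a_k)>0$, choose one with $\eta a_k$ maximal. If $a_l=a_k$ and $\eta\xi_l>\eta\xi_k$ on $C$, then the same inequality holds on $C'$, so $\eta b_l\geq\eta b_k$ and we may replace $k$ by $l$. We may therefore assume that $k$ can jump in direction $\eta$.

The walls in (a) separate $C$ from $C'$, because $\eta b_k\geq\eta a_k+1$. For a wall in (b), we have $-\eta a_l=\eta a_k+\frac12$. By maximality, $(l,-\eta)$ is not among the pairs above, that is, $\eta b_l\geq\eta a_l$. Thus
\[
\eta(a_k+a_l)=-\tfrac12,\qquad\eta(b_k+b_l)\geq\eta(a_k+a_l)+1=\tfrac12 .
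\]
By \eqref{eq:sign}, this wall also separates $C$ from $C'$.
\end{proof}

For $\theta\in e(C')Te(C)$, let $\pi_{C',C}(\theta)=\iota_{C'}^{-1}\theta\,\iota_C\in K\rtimes\Sigma$ be its action on $P$. These maps respect composition, and they are injective by Proposition~\ref{prop:basis}. For a gallery $\gamma$ from $C$ to $C'$, the operator $\pi_{C',C}(\sigma_\gamma)$ is the product of the operators in Lemma~\ref{lem:walls}.

\begin{lemma}\label{lem:jump}
A swap of $\xi_k$ and $\xi_l$ acts by $\pm\partial_{kl}$ if $i_k=i_l$, and by $1$ otherwise. A jump of $k$ in direction $\pm1$ from a chamber of weight $\ba$ acts by $\varphi_k^\pm(\ba)$, up to sign.
\end{lemma}

\begin{proof}
The first statement is contained in Lemma~\ref{lem:walls}. By the same lemma, the walls in (b) contribute $1$ to an upward jump, and they contribute $\prod_{l\sim k,\ a_k+a_l=1/2}(-x_k-x_l)$ to a downward jump. The walls in (a) contribute a power of $x_k$, up to sign. Let $i=i_k$, and let the two sites be $J_{c-1}$ and $J_c$, where $c=n+\frac14$. The exponent is as follows.
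\[
\renewcommand{\arraystretch}{1.45}
\begin{array}{c|c|c|c}
&\text{walls at}&\text{downward}&\text{upward}\\\hline
n>0&\rho_{2n-1},\ \rho_{2n}&\lambda_i^{(2n)}&\lambda_i^{(2n-1)}\\
n=0&-\rho_1,\ -\rho_0,\ 0,\ \rho_0&\lambda_i^{(0)}+\lambda_{\tau i}^{(1)}&\lambda_{\tau i}^{(0)}\\
n<0&-\rho_{1-2n},\ -\rho_{-2n}&\lambda_{\tau i}^{(1-2n)}&\lambda_{\tau i}^{(-2n)}
\end{array}
\]
By \eqref{eq:red}, in every row the downward exponent is $z_{\tau i}(1-c)$ and the upward exponent is $z_i(c)$. Finally, $c=a_k$ for a downward jump and $c=a_k+1$ for an upward jump.
\end{proof}

\begin{prop}\label{prop:interval}
If $C$ and $C'$ are integral chambers of weights $\ba$ and $\bb$, then $\pi_{C',C}$ is a bijection from $e(C')Te(C)$ onto $\cB(\ba,\bb)$.
\end{prop}

\begin{proof}
Let $\cH(C,C')$ be the image. The dots act by the $\pm x_k$, so $P\subset\cH(C,C)$. By \eqref{eq:iota}, we have $\pi_{wC,C}(e(C))=w$.

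Apply Proposition~\ref{prop:basis} with the galleries from $C$ to the chambers $w^{-1}C'$ given by Lemma~\ref{lem:steps}. It shows that $\cH(C,C')$ is spanned by operators $w\,\theta f$, where $f\in P$ and $\theta$ is the operator of a sequence of swaps and jumps from $C$ to $w^{-1}C'$. By Lemma~\ref{lem:jump}, $\cH(C,C')\subset\cB(\ba,\bb)$.

For the reverse inclusion, we first note that $1\in\cH(C,C')$ if $C$ and $C'$ differ by a swap of $\xi_k$ and $\xi_l$. This is clear if $i_k\neq i_l$. Otherwise $C'=s_{kl}C$, so $\cH(C,C')$ contains $s_{kl}$ and $\partial_{kl}$, and hence $1=s_{kl}+(x_k-x_l)\partial_{kl}$. Chambers of the same weight are connected by swaps, so $\cH(C,C')$ depends only on the weights of $C$ and $C'$. We thus obtain a category on $\Lambda$, and it contains all $w\in\Sigma$. The order inside the sites can now be chosen freely, so that any given swap or jump is available. By Lemma~\ref{lem:jump}, this category contains the remaining generators of $\cB$.
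\end{proof}

\subsection{The equivalence}
For each $\nu\in\Omega$, choose a chamber $C_\nu$ with word $\nu$. It is integral, and we denote its weight by $\ba(\nu)$. Using the action of $\Sigma$, we may take $\ba(\nu)$ to be weakly increasing on each set $\{k\mid i_k=i\}$, as in \cite{SSX26}. Conversely, by sorting the strands inside each site, we see that every $\ba\in\Lambda$ is the weight of a chamber whose word lies in $\Omega$. This word is determined by $\ba$, and we denote it by $\nu_\ba$.

\begin{theorem}\label{thm:main}
There are mutually quasi-inverse equivalences $\Gamma$ and $\Theta$ between integral $F$-modules and $\Tint$-modules on which the dots act locally nilpotently, with
\[
\Gamma(M)=\bigoplus_{\nu\in\Omega}W_{\ba(\nu)}(M),\qquad W_\ba(\Theta(N))\cong e(\nu_\ba)N .
\]
They restrict to an equivalence $F\wtmod\cong\Tint\modnil$.
\end{theorem}

\begin{proof}
Regard $\Tint$ as a linear category with object set $\Omega$. By Proposition~\ref{prop:interval}, the maps $\pi_{C_{\nu'},C_\nu}$ define a fully faithful functor $\Tint\to\cB$, which sends $\nu$ to $\ba(\nu)$ and the dots to the $\pm x_k$. It is essentially surjective, since $\ba$ and $\ba(\nu_\ba)$ lie in the same $\Sigma$-orbit and the morphisms $w$ are invertible. As these morphisms permute the $x_k$, the induced equivalence of module categories respects local nilpotence. The first assertion now follows from Proposition~\ref{prop:weight}.

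Both categories are closed under taking submodules, so $\Gamma$ identifies the lattices of submodules of $M$ and $\Gamma(M)$. A module is finitely generated if and only if it is not the sum of a directed family of proper submodules. Hence $M$ is finitely generated if and only if $N=\Gamma(M)$ is. In that case each $e(\nu)N$ is finite-dimensional, because the dots are locally nilpotent and each $e(\nu)Te(\nu')$ is a finitely generated right module over them, by Proposition~\ref{prop:basis}. So the dots are nilpotent on each $e(\nu)N$, and the weight spaces of $M$ are finite-dimensional. Thus $F\wtmod$ and $\Tint\modnil$ consist exactly of the finitely generated modules on the two sides.
\end{proof}

\begin{remark}
The functors take the same values on weight spaces as those of \cite[Prop.~4.8 and~4.10]{SSX26}. On $\Theta(N)$, the operator $u_k^-$ involves all the unit factors in \eqref{eq:units}, including those indexed by $l\sim k$, whereas the formulas displayed there list only those indexed by $\bR$. The additional factors are needed. For instance, if $m=2$, $1\sim2$ and $\bR$ is empty, then $u_1^+u_1^-=x_1+x_2-\frac12$, while the two corresponding jumps are inverse to each other whenever $a_1+a_2\neq\frac12$.
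\end{remark}

For completeness, we pass to $Y$ by the standard argument of \cite{KTWWY19} and \cite[Thm.~3.12]{SSX26}. Let $Y\wtmod$ consist of the finitely generated $Y$-modules which are direct sums of finite-dimensional generalized eigenspaces of $P^\Sigma$ at points of $\Lambda/\Sigma$.

\begin{corollary}
There is an equivalence $Y\wtmod\cong\Tint\modnil$.
\end{corollary}

\begin{proof}
Since $e_\Sigma\NH e_\Sigma=P^\Sigma e_\Sigma$ and $b^\pm_{i,r}e_\Sigma=e_\Sigma b^\pm_{i,r}e_\Sigma$, we have $e_\Sigma Fe_\Sigma\cong Y$. By \eqref{eq:full}, the functor $M\mapsto e_\Sigma M$ is a Morita equivalence from $F$ to $Y$. As $\NH=\End_{P^\Sigma}(P)$, the $P^\Sigma$-module $M\cong P\otimes_{P^\Sigma}e_\Sigma M$ is a sum of $|\Sigma|$ copies of $e_\Sigma M$. Its generalized eigenspace at an orbit $\Sigma\ba$ is $\bigoplus_{\bb\in\Sigma\ba}W_\bb(M)$. Hence $M\in F\wtmod$ if and only if $e_\Sigma M\in Y\wtmod$, and Theorem~\ref{thm:main} applies.
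\end{proof}

\end{document}
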